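# Seedhead Chart: Towards Overlap-Free and Stable Visualization of Multi-Qubit States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drawing each basis state as a disk with area proportional to its probability explains how amplitudes determine measurement outcomes. The dandelion chart of QuantumEyes does this for small circuits, but its disks can overlap at every scale. Standard alternatives avoid overlap by making the disks exponentially small or exponentially sensitive to the state. We propose the *seedhead chart*, which avoids all three problems. For every $n$-qubit state, its disks are disjoint and cover at least $2/(n+3)$ of the canvas. Their centers move at most $5(n+3)\sqrt n$ times as fast as the state, in the units of the radii. The proof rests on a maximum principle for area-preserving motions of nested polygons. We also prove two limits. Every overlap-free layout that covers at least $2^{-n/2}$ of the canvas has speed $\Omega((n/\log n)^{1/4})$, so polynomial growth is unavoidable. Among nested convex layouts, our coverage is within a factor of 5 of the best possible.

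**Index Terms.** Quantum computing, data visualization, disk packing, treemaps, stability.

## I. Introduction

Visualization is a common way to learn what a quantum circuit does. Ruan et al. [1] developed QuantumEyes for this purpose. Its main new design, the *dandelion chart*, draws each amplitude as a point of the complex plane, with a circle whose area is proportional to the probability. Users shrink the circles to separate them. The design was evaluated on two and three qubits, and its authors left scalability and animated transitions to future work.

However, meeting these two goals together is difficult. The first challenge is **space**. An $n$-qubit state has $2^n$ amplitudes, any of which may be large, so reserving room for each makes all disks tiny. The second challenge is **stability**. If room is allocated on demand, one growing disk displaces others, and the displacement can be amplified at each level of a hierarchy.

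To address both challenges, we propose the seedhead chart. It cuts the canvas recursively, using one fixed direction for each qubit, and places an amplitude glyph at the incenter of each final cell. We show that displacements in this hierarchy are never amplified.

Our contributions are the following:

- We formalize the requirements and show that four standard placement rules each overlap or lose an exponential factor (Proposition 1).
- We give an overlap-free chart whose coverage and stability are both polynomial in $n$ (Theorem 1). To our knowledge, it is the first such layout, for quantum states or for general weighted disks.
- We prove that polynomial speed is necessary (Theorem 2), and that the coverage is optimal up to a constant among nested convex layouts (Theorem 3).

All results are mathematical. We report no implementation or user study.

## II. Related Work

Our work draws on quantum state visualization and on area-proportional layouts.

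### A. Quantum State Visualization

**Amplitude-positioned approaches.** VENUS [2] links amplitudes to probabilities geometrically for one and two qubits. The dandelion chart [1] accepts any number of qubits, but has no separation guarantee.

**Grid-based approaches.** Circle notation [3] and its dimensional variant [4] give each basis state a fixed slot. MuqcsCraft [5] wraps such slots into columns and highlights the effects of gates, for up to about eight qubits.

**Stack-based approaches.** The state-o-gram [6] places bars by phase and cumulative probability. It accepts any number of qubits, although the bars become very thin.

Scalability remains a recognized challenge [7]. We keep the explanatory glyph of [1] and replace its placement rule.

### B. Area-Proportional Layouts

**Static guarantees.** Greedy disk packing reaches constant density for a single input [8]. The closest construction to ours is the angular treemap of de Berg, Onak, and Sidiropoulos [9], refined in [10]. These works show that well-separated cut directions give convex cells whose aspect ratio is linear in the depth, and that this order is optimal. Our Lemma 1 and Theorem 3 are versions of those facts for inscribed disks, with explicit constants. Their algorithms choose each direction from the current polygon and give no stability bound.

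**Stability.** Space-filling curves give continuously varying regions [11]. Treemap stability has been compared empirically [12], and our notion of speed is Lipschitz stability in the sense of Meulemans et al. [13].

**Proof techniques.** Our maximum principle is related to the theory of harmonic functions on T-graphs and their gradients [14], [15]. We prove it directly, by counting signs in the style of Cauchy and Alexandrov. Our speed lower bound adapts the iterated stretching arguments of metric geometry [16], [17].

## III. Background

### A. Quantum State

Let $n\ge2$ and $N=2^n$. A state is a unit vector $\psi=(\psi_b)$ of complex amplitudes indexed by $b\in\{0,1\}^n$. For a bit string $w$ of length at most $n$, let

$$p_w=\sum_{b\text{ begins with }w}|\psi_b|^2 .$$

This is the probability that measuring the first $|w|$ qubits gives $w$.

### B. Disk Layout

The canvas is $U=[0,1]^2$. A *layout* consists of a scale $\kappa>0$ and center functions $x_b(\psi)$. Basis state $b$ is drawn as the disk with center $x_b(\psi)$ and radius $\kappa|\psi_b|$. We measure three properties.

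- The layout is **overlap-free** if, for every state, the disks lie in $U$ and $|x_b-x_c|\ge\kappa(|\psi_b|+|\psi_c|)$ for all $b\ne c$.
- Its **ink** is the total disk area, $\rho=\pi\kappa^2$.
- Its **speed** is the least $\Lambda$ such that, for all $b,\psi,\psi'$,

$$|x_b(\psi)-x_b(\psi')|\le\Lambda\,\kappa\,\|\psi-\psi'\|_2 .$$

The factor $\kappa$ ensures that shrinking the whole picture does not lower its speed. A design with a state-dependent scale is assessed at its worst-case scale.

## IV. Design Formation

We first examine existing placement rules and then state the design requirements.

### A. Preliminary Analysis

Rule (a) below is the dandelion chart. Rule (b) covers repairs that slide its circles along their stems. Rule (c) covers grids. Rule (d) covers stacks and placement along a fixed space-filling curve. Some of these designs draw bars, so the comparison concerns their placement rules when applied to disks.

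**Proposition 1.** *Consider an overlap-free layout.*

*(a) Its centers cannot be given by a single function of each disk's own amplitude.*

*(b) If disks of equal phase are centered on a common ray, then $\rho\le\pi/(2N)$.*

*(c) If its centers are fixed, then $\rho\le\pi/(\sqrt N-1)^2$.*

*(d) If $x_b$ is a single function of $\psi_b$ and $\sum_{c<b}|\psi_c|^2$, then $\Lambda\ge\sqrt{2N}/\pi$.*

*Proof.* In the uniform superposition, rule (a) makes all disks coincide. Under rule (b), their diameters are collinear and fit in $U$, so $2\kappa\sqrt N\le\sqrt2$.

For (c), divide $U$ into $g^2$ equal squares, where $g=\lceil\sqrt N\rceil-1$. Two centers share a square. Giving both amplitude $1/\sqrt2$ forces $\kappa\le1/g$.

For (d), number the basis states $0,\dots,N-1$ and put

$$\psi_j=\sqrt{2/N}\,\sin\frac{\pi j}{N},\qquad \psi'_j=\sqrt{2/N}\,\sin\frac{\pi(j+1)}{N}.$$

These are unit vectors at distance $2\sin(\pi/2N)\le\pi/N$. Since $\psi_0=0$, the rule gives $x_j(\psi')=x_{j+1}(\psi)$. For $j=N/2$, this point is at distance at least $\kappa\sqrt{2/N}$ from $x_j(\psi)$. ∎

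### B. Design Requirements

- **R1. Explain probabilities by amplitudes.** Retain the real part, imaginary part, and area encodings of [1].
- **R2. Avoid overlap.** This must hold for every state, without user adjustment.
- **R3. Use the canvas well.** The ink should be at least inverse polynomial in $n$.
- **R4. Support transitions.** The speed should be at most polynomial in $n$.

## V. Seedhead Chart

### A. Visual Design

**Cut directions.** Let $K$ be the even number in $\{n+2,n+3\}$, and set

$$\varphi=\frac\pi K,\qquad \kappa^2=\tan^2(\varphi/2)\cot\varphi. \tag{1}$$

Two of the directions $0,\varphi,\dots,(K-1)\varphi$ belong to the sides of $U$. Assign $n$ of the others to the qubits, one each, and fix a unit normal $\nu_d$ for qubit $d$.

**Probability cells.** Start with $P_\emptyset=U$. For $|w|=d-1$, cut $P_w$ by a line $\langle x,\nu_d\rangle=h_w$. Call the lower piece $P_{w0}$ and the upper piece $P_{w1}$, and choose the offset $h_w$ so that their areas are $p_{w0}$ and $p_{w1}$. A child of probability zero is omitted. The center $x_b$ is the incenter of $P_b$, that is, the center of its largest inscribed disk.

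**Amplitude encoding.** Identify the plane with $\mathbb C$. Each disk contains a needle from $x_b$ to $x_b+\kappa\psi_b$, together with its horizontal and vertical legs. The legs show the real and imaginary parts, the needle shows the phase, and the disk has area $\rho|\psi_b|^2$ (**R1**).

***Justification.*** By Proposition 1(b), encoding phase by direction from a common origin costs an exponential factor in ink. We therefore give each glyph its own origin.

**Theorem 1.** *The seedhead chart is overlap-free, with*

$$\rho\ge\frac2{n+3},\qquad \Lambda\le\frac{\pi^2\sqrt n}{\rho}\le5(n+3)\sqrt n .$$

*A state with $s$ nonzero amplitudes can be laid out with $O(sn)$ arithmetic operations and square roots.*

Table I evaluates formula (1) against the ink $\pi/(4N)$ of circle notation on a square grid.

**Table I. Fraction of the canvas covered by disks.**

| Qubits | 2 | 4 | 8 | 12 | 20 |
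|---|---|---|---|---|---|
| Square grid | 0.196 | 0.049 | 0.0031 | 0.00019 | $7.5\times10^{-7}$ |
| Seedhead chart | 0.539 | 0.391 | 0.243 | 0.175 | 0.112 |

We prove the theorem first for states with no zero amplitude and remove this restriction at the end.

### B. Visual Clutter Elimination

Write $\tau=\tan(\varphi/2)$. Then $\kappa^2=\tau(1-\tau^2)/2$ and $\sin\varphi=2\tau/(1+\tau^2)$. Since $\varphi\le\pi/4$,

$$\kappa^2\le\frac{\sin\varphi}4,\qquad \rho\ge\frac{\pi\varphi}4\Big(1-\tan^2\frac\pi8\Big)\ge\frac2K. \tag{2}$$

**Lemma 1.** *A cell of area $A$ has a unique incenter, inradius $r\ge\kappa\sqrt A$, and diameter at most $\sqrt A/\kappa$.*

*Proof.* Parallel edges of a cell must lie on opposite sides of $U$. If a largest inscribed disk touches two such edges, it is the incircle of $U$, and $r=1/2\ge\kappa$. This also proves uniqueness, because the disk midway between two distinct largest disks would touch parallel edges.

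Otherwise the disk touches three edges whose lines bound a triangle. This triangle contains the cell and has the same incircle. Its angles $\theta_i$ are at least $\varphi$, and its area is $r^2\sum_i\cot(\theta_i/2)$. The sum is convex in the angles, so it is largest at $(\varphi,\varphi,\pi-2\varphi)$. Hence

$$A\le r^2\big(2\cot(\varphi/2)+\tan\varphi\big)=r^2/\kappa^2 .$$

Finally, a convex set of diameter $D$ has width at least $2r$ perpendicular to a diameter. Thus $A\ge Dr$, and $D\le\sqrt A/\kappa$. ∎

Every disk therefore lies in its own cell. Together with (2), this establishes **R2** and **R3**.

### C. Stability of Transitions

Moving one cut forces the later cuts to readjust. Bounding each readjustment separately would give a factor exponential in $n$. The next lemma prevents this growth. Throughout, lines translate without rotating, and the *normal velocity* of an edge is measured outward.

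**Lemma 2 (maximum principle).** *Let a moving convex polygon be divided by a moving chord $XY$, with $X$ and $Y$ interior to distinct edges. Suppose that both pieces have area derivative zero. Then the velocities of $X$ and $Y$ lie in the convex hull of the velocities $v_k$ of the polygon's vertices.*

*Proof.* A common translation changes no area, so we may assume that $X$ has velocity zero. The chord and the edge $e$ containing $X$ then have normal velocity zero.

Suppose that $0$ is outside the convex hull. Choose coordinates in which every $v_k=(v_{k1},v_{k2})$ has $v_{k2}>0$. Define

$$u(\theta)=v_{k1}\cos\theta+v_{k2}\sin\theta,$$

where $k$ is a vertex that is extreme in direction $\theta$. When $\theta$ is the outward normal of an edge, both endpoints give that edge's normal velocity. So $u$ is well defined and continuous.

On each of the two open half-circles where $\cos\theta\ne0$, the function

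$$u(\theta)/\cos\theta=v_{k1}+v_{k2}\tan\theta$$

increases strictly from $-\infty$ to $+\infty$. Also $u(\pi/2)>0>u(-\pi/2)$. Therefore $u$ has exactly two zeros, and it has opposite signs on the two arcs between them. One zero is the normal of $e$.

Walk once around the boundary, starting from $X$. After leaving $e$, we meet edges whose normal velocities have one strict sign, then at most one stationary edge, and then edges of the opposite strict sign.

Let $F(Z)$ be the integral of the normal velocity along this walk up to $Z$. The total integral is zero. Thus $F$ moves strictly away from zero, possibly pauses, and moves strictly back, reaching zero only on returning to $e$. In particular, $F(Y)\ne0$.

The chord is stationary, so $F(Y)$ is the area derivative of one piece. This is a contradiction. The same argument applies to $Y$. ∎

**Coordinates.** Parameterize the probabilities by angles $t_w\in(0,\pi/2)$, for $|w|<n$, through

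$$\sqrt{p_{w0}}=\sqrt{p_w}\cos t_w,\qquad\sqrt{p_{w1}}=\sqrt{p_w}\sin t_w .$$

Let $a=(|\psi_b|)_b$. Each split is a change to polar coordinates, so induction on the depth gives

$$\|da\|^2=\sum_w p_w\,dt_w^2. \tag{3}$$

**Regularity.** The area of a cell is a $C^1$ function of the offsets, and its partial derivatives are signed edge lengths. By the implicit function theorem, $t\mapsto h$ is a $C^1$ diffeomorphism onto an open set.

Call $t$ *generic* if no three lines are concurrent among the sides of $U$ and the cuts along any root-to-leaf path. The exceptions lie in finitely many hyperplanes of $h$-space, so almost every $t$ is generic.

The incenter is continuous in $h$, by uniqueness. At each $h$ it equals one of finitely many affine functions: the center of $U$, or the incenter determined by three lines. It is therefore locally Lipschitz. Almost everywhere, its derivative equals that of any such affine function with which it coincides there. Below we work at generic points with this property.

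**Lemma 3.** *If all vertices of a cell have speed at most $V$, its incenter $x$ has speed at most $\sqrt2V$.*

*Proof.* If the incircle is that of $U$, then $\dot x=0$. Otherwise it touches three edges whose outward unit normals $m_1,m_2,m_3$ contain the origin in their convex hull. These three points of the unit circle form a triangle with no obtuse angle.

Define $u(m)=\langle v_k,m\rangle$ on the normal cone of vertex $k$. This function is continuous and piecewise linear on $\mathbb R^2$, with gradients of length at most $V$. Hence it is $V$-Lipschitz.

Differentiating the tangency conditions gives $\langle\dot x,m_i\rangle+\dot r=u(m_i)$. Therefore

$$|\langle\dot x,m_i-m_j\rangle|\le V|m_i-m_j| .$$

The three side directions of a non-obtuse triangle leave no angular gap greater than $\pi/2$. One of them is thus within $\pi/4$ of the line spanned by $\dot x$, which gives $|\dot x|\le\sqrt2V$. ∎

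**Lemma 4.** *If $w$ is a proper prefix of $b$, then*

$$|\partial x_b/\partial t_w|\le2\sqrt{2p_w}/\kappa .$$

*For all other $w$, the derivative is zero.*

*Proof.* Changing $t_w$ fixes $P_w$ and everything outside it. Vary $t_w$ at unit rate. The areas $A_0,A_1$ of the two children change at rates $\mp2\sqrt{A_0A_1}$.

*Step 1: the first cut.* Let the cut have length $\ell$. An endpoint where it meets an edge at angle $\alpha$ has speed

$$q=\frac{2\sqrt{A_0A_1}}{\ell\sin\alpha}.$$

If the two edges met by the cut are parallel, then $\ell\sin\alpha=1$, and $q\le p_w\le\sqrt{p_w}/\kappa$.

Otherwise their lines and the cut bound a triangle that contains one child. Let its angles be $\alpha,\beta$ at the cut and $\gamma$ at the apex. Then

$$A_0A_1\le p_w\,\frac{\ell^2\sin\alpha\sin\beta}{2\sin\gamma}.$$

All three sines are at least $\sin\varphi$, and $\sin\beta\le\sin\alpha+\sin\gamma$. By (2),

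$$q^2\le\frac{2p_w\sin\beta}{\sin\alpha\sin\gamma}\le\frac{4p_w}{\sin\varphi}\le\frac{p_w}{\kappa^2}.$$

So every vertex of either child has speed at most $\sqrt{p_w}/\kappa$.

*Step 2: removing the growth.* Let $C$ be the child containing $P_b$, and let $A$ be its area. Every cell inside $C$ has area equal to a fixed fraction of $A$.

Apply a time-dependent homothety that keeps the area of $C$ constant. Center it at the present position $x_0$ of $x_b$, with ratio 1 at the present instant. It preserves all line directions and adds the velocity $-\lambda(x-x_0)$ at each point $x$, where

$$|\lambda|=\frac{|\dot A|}{2A}=\frac{\sqrt{A_0A_1}}A\le\sqrt{\frac{p_w}A}.$$

By the diameter bound of Lemma 1, the added speed on $C$ is at most $\sqrt{p_w}/\kappa$. The vertices of $C$ now have speed at most $2\sqrt{p_w}/\kappa$, and the velocity of $x_b$ is unchanged.

*Step 3: the later cuts.* In the rescaled motion, every cell inside $C$ has constant area. Apply Lemma 2 to each cut on the path from $C$ to $P_b$. Every vertex of $P_b$ then has speed at most $2\sqrt{p_w}/\kappa$, and Lemma 3 finishes the proof. ∎

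**Proof of Theorem 1.** Each $b$ has $n$ proper prefixes. Lemma 4, the Cauchy–Schwarz inequality, and (3) give, almost everywhere,

$$|dx_b|\le\frac{2\sqrt2}\kappa\sum_{w\text{ proper prefix of }b}\sqrt{p_w}\,|dt_w|\le\frac{2\sqrt{2n}}\kappa\|da\| .$$

The function $x_b$ is locally Lipschitz, and the positive part of the unit sphere is geodesically convex. So this bound integrates to a Lipschitz bound for spherical distance.

Two positive unit vectors make an angle of at most $\pi/2$, so their arc is at most $\pi/(2\sqrt2)$ times their chord. Since $\|a-a'\|\le\|\psi-\psi'\|$,

$$|x_b(\psi)-x_b(\psi')|\le\frac{\pi\sqrt n}\kappa\|\psi-\psi'\|. \tag{4}$$

Thus $\Lambda\le\pi\sqrt n/\kappa^2=\pi^2\sqrt n/\rho$, which establishes **R4**.

By (4), the centers extend uniquely to states with zero amplitudes. The speed bound and the overlap-free conditions pass to the limit. Cells of positive area, and their incenters, converge to those obtained by omitting the empty children.

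For the running time, the prefix probabilities take $O(sn)$ operations, and there are $s-1$ nontrivial cuts. A cell has at most $n+4$ edges. A cut is found in $O(n)$ operations by sweeping the cell and solving one quadratic equation. Each incenter is a linear program in three variables, which takes $O(n)$ operations [18]. ∎

**Stable treemaps.** Centering the homothety in Step 2 at a vertex of a cell bounds that vertex's speed by $2\sqrt{p_w}/\kappa$. The same integration, applied to support functions, shows that each cell moves by $O(n)\|a-a'\|$ in Hausdorff distance. The argument applies to any positively weighted binary tree of height $n$. Hence the optimal $O(n)$ aspect ratio of [9], [10] is compatible with Lipschitz stability in the square roots of the weights.

## VI. Case Study

We derive the chart's behavior on the two algorithms examined in [1], for arbitrary $n$. Two facts follow directly from the construction. A diagonal gate only turns needles. A gate acting on qubits after the $d$-th, even if controlled by earlier qubits, fixes all cells of depth at most $d$.

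### A. Case Study I – Grover's Algorithm

**Separating the unmarked states.** With one marked item, the other $N-1$ amplitudes are equal after every iteration. Their dandelion circles coincide at every scale. In the seedhead chart they are disjoint.

**Following the amplification.** The oracle reverses one needle and moves no disk. A full iteration changes the state by $2/\sqrt N$ in norm, up to a global sign. Each center therefore moves by at most $2\Lambda$ times the initial disk radius $\kappa/\sqrt N$. On 12 qubits, the marked disk grows to cover about 17% of the canvas.

### B. Case Study II – Quantum Fourier Transform

**Reading the circuit structure.** Apply the standard circuit to a basis state. The Hadamard gate on qubit $d$ bisects every nonempty cell of depth $d-1$ and leaves the earlier cuts in place. The controlled-phase gates only turn needles. The final swaps move no disk, because all moduli are then equal. The circuit thus appears as $n$ successive bisections, separated by phase rotations.

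## VII. Optimality Analysis

We now show how far the guarantees could be improved.

### A. Speed

The following bound holds for all layouts, whether or not they use cells.

**Theorem 2.** *There is an absolute constant $C$ such that every overlap-free layout of finite speed $\Lambda$ satisfies*

$$\rho\le2^{-n}M^{CM^4},\qquad M=2\Lambda+2 .$$

*In particular, $\rho\ge2^{-n/2}$ forces $\Lambda=\Omega((n/\log n)^{1/4})$.*

The idea is to find many disks that travel together and inflate them halfway through their journey. They cannot all fit near their route, so some must take a detour and move faster. We then repeat.

*Proof.* Set aside one basis state, and let

$$\mathcal Y=\{y\in\mathbb R^{N-1}:y\ge0,\ \|y\|\le1/2\}.$$

Let $\psi(y)$ have amplitudes $y_i$, with $\sqrt{1-\|y\|^2}$ on the remaining basis state. This map is 2-Lipschitz. Hence each $f_i(y)=x_i(\psi(y))/\kappa$ is $M$-Lipschitz. The disks with centers $f_i(y)$ and radii $y_i$ have disjoint interiors and lie in a square of side $1/\kappa$. Put

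$$\varepsilon=\frac1{30M^2},\qquad g=M\varepsilon^2,\qquad\eta=\frac g8 .$$

Since $M\ge2$, absolute constants can be absorbed into factors $M^{O(1)}$.

**Stages.** A *stage* consists of points $y,y'\in\mathcal Y$ at distance $\sigma>0$, an index set $S$, and a member $j\in S$. Writing $X=f_j(y)$ and $X'=f_j(y')$, we require

$$|f_i(y)-X|\le\eta\sigma,\qquad|f_i(y')-X'|\le\eta\sigma\qquad(i\in S).$$

The *rate* of the stage is $v=|X-X'|/\sigma$. It lies in $[0,M]$.

**The first stage.** Take $y=0$ and any $y'\in\mathcal Y$ of norm $1/4$. The points $f_i(0)$ lie in a square of side $1/\kappa$, and the vectors $f_i(y')-f_i(0)$ lie in a disk of radius $M/4$. Partition both regions into $\kappa^{-2}M^{O(1)}$ and $M^{O(1)}$ sets, respectively, of diameter at most $\eta/8$. The pigeonhole principle gives a stage with

$$|S|\ge(N-1)\kappa^2M^{-O(1)} .$$

**Inflating the disks.** Suppose that $|S|\ge3600M^2$. Set

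$$r=\frac{\varepsilon\sigma}{\sqrt{|S|}}\le\frac{g\sigma}2,\qquad z=\frac{y+y'}2+r\mathbf 1_S .$$

We check below that $z\in\mathcal Y$. The distances $\sigma_1=\|z-y\|$ and $\sigma_2=\|z-y'\|$ lie in $[\sigma/4,3\sigma/4]$. The parallelogram law gives

$$\sigma_1+\sigma_2\le\sigma\sqrt{1+4\varepsilon^2}\le\sigma(1+2\varepsilon^2).$$

Let $R_k=(v+g)\sigma_k$. Let $Z$ be the intersection of the disks of radii $R_1$ and $R_2$ about $X$ and $X'$. Since $v+g\le2M$,

$$R_1+R_2-|X-X'|\le5g\sigma,\qquad R_1+R_2\le3M\sigma .$$

So $Z$ has extent at most $5g\sigma$ along the line $XX'$ (any line through $X$, if $X=X'$). It also lies in the ellipse with foci $X,X'$ and major axis $R_1+R_2$. The minor axis of this ellipse is at most $\sqrt{5g\sigma\cdot6M\sigma}\le6M\varepsilon\sigma$.

All disks of radius $r$ centered in $Z$ therefore lie in one rectangle of area

$$6g\sigma\cdot7M\varepsilon\sigma=1.4\,\varepsilon^2\sigma^2 .$$

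At $z$, each disk indexed by $S$ has radius at least $r$, and $|S|\pi r^2=\pi\varepsilon^2\sigma^2$. Since $1.4/\pi<1/2$, more than half of their centers lie outside $Z$. After exchanging $y$ and $y'$ if necessary, at least $|S|/4$ indices satisfy

$$|f_i(z)-X|>R_1 .$$

**The next stage.** For these indices, both $f_i(y)$ and $f_i(z)$ lie within $M\sigma$ of $X$. Partition that disk into $M^{O(1)}$ sets of diameter at most $\eta\sigma/4\le\eta\sigma_1$. Keep the largest class $S'$ of indices that agree in both positions.

This gives a stage on $y,z$ with $|S'|\ge|S|M^{-O(1)}$. Its rate is at least

$$\frac{R_1-\eta\sigma}{\sigma_1}\ge v+g-4\eta=v+\frac g2 .$$

**Termination.** Each step multiplies $\sigma$ by at most $3/4$ and increases the larger endpoint norm by at most $\varepsilon\sigma$. All points are therefore nonnegative and have norm at most $1/4+\varepsilon$, so they lie in $\mathcal Y$.

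Rates cannot exceed $M$, so there are at most $2M/g=1800M^4$ steps. The process stops only when $|S|<3600M^2$. Consequently $(N-1)\kappa^2\le M^{O(M^4)}$, as claimed. ∎

By Theorems 1 and 2, the least speed of an overlap-free layout with ink at least $2/(n+3)$ is $n^{\Theta(1)}$.

### B. Ink

Call a layout *nested convex* if, for every state, it divides $U$ recursively into convex cells $P_w$ of area $p_w$, with each disk inside its own cell. Such layouts show the probabilities of all prefixes exactly. The cuts may depend on the state in any way, even discontinuously.

**Theorem 3.** *Every nested convex layout has $\rho<\pi^2/(n+4)$. Hence the seedhead chart is within a factor $\pi^2/2<5$ of optimal in this class.*

*Proof.* For small $\delta>0$, give probability $\delta^k$ to $0^{k-1}10^{n-k}$ for $k=1,\dots,n$. Put the remainder on $0^n$.

The piece $T_k=P_{0^{k-1}1}$ has area $\delta^k$ and contains a disk of radius $r_k=\sqrt{\rho\delta^k/\pi}$. As in Lemma 1, its diameter is at most $\delta^k/r_k=(\pi/\rho)r_k$. Put $r_0=1$, and choose $\delta$ so small that $(\pi/\rho)r_k\le r_{k-1}/2$ for all $k$.

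We claim that every edge of $P_{0^k}$ has length at least $r_k$. This holds for $k=0$. If it holds for $k-1$, then $T_k$ is too small to contain a whole edge, so it is a triangle cut off at one corner. The two shortened edges keep length at least $r_{k-1}/2\ge r_k$. The new edge has length at least $2r_k$. This proves the claim.

Each cut replaces one exterior angle by two angles $\alpha,\beta$, which are the angles of $T_k$ at the cut. The triangle area formula gives

$$\frac\pi\rho\ge\cot\frac\alpha2+\cot\frac\beta2+\tan\frac{\alpha+\beta}2>\cot\frac\alpha2+\tan\frac\alpha2=\frac2{\sin\alpha}>\frac2\alpha .$$

So $\alpha>2\rho/\pi$, and likewise $\beta>2\rho/\pi$. The original exterior angles $\pi/2$ also exceed this value. The final polygon has $n+4$ exterior angles, which sum to $2\pi$. Hence $(n+4)\,2\rho/\pi<2\pi$. ∎

## VIII. Discussion

### A. Lessons Learned

**Position should allocate space.** Using position to show the amplitude, the phase, or a fixed index causes overlap or an exponential loss of ink. Moving the amplitude into the glyph frees position to follow the probabilities.

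**Fixed directions give stability.** Choosing cut directions in advance attains the same worst-case order of aspect ratio as adaptive choices. It also makes the maximum principle available.

### B. Limitations and Future Work

**Perception.** We have not tested how well users read the chart. A state with more significant amplitudes than the screen has pixels still needs zooming or aggregation.

**Constants.** The ink gain over the square grid appears already at two qubits. Our speed guarantee, however, falls below the lower bound of Proposition 1(d) only from $n=21$ onward.

**Remaining gaps.** The optimal speed exponent lies between $1/4$ and $3/2$. We do not know whether constant ink and polynomial speed can be achieved together. By Theorem 3, such a layout could not be nested convex. Theorem 2 concerns layouts determined by the current state, and does not cover layouts that depend on earlier frames.

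## IX. Conclusion

We presented the seedhead chart, which retains the amplitude explanation of the dandelion chart and is overlap-free for every $n$-qubit state. It has ink $\Omega(1/n)$ and speed $O(n^{3/2})$, whereas the standard placement rules overlap or lose an exponential factor. Its ink is optimal up to a constant among nested convex layouts, and every layout with comparable ink has speed growing polynomially in $n$.
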